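\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}{Question}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\of}{\subseteq}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Large families with one forbidden intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $k\le 2\ell+1$ with $k-\ell$ prime, Frankl bounded the number of $k$-subsets of an $n$-set no two of which meet in exactly $\ell$ points. His bound is attained precisely when a certain Steiner system exists. We consider the same problem for subspaces, and the problem for sets when there is no such Steiner system.

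For subspaces we determine the maximum asymptotically, and exactly for infinitely many $n$, over every finite field and with no arithmetic condition on $k-\ell$. We show that only shadows of Steiner systems attain the bound, both for subspaces and for sets with $k-\ell$ a prime power. For sets with $k-\ell$ a prime power and $k<2\ell$ we prove a linear stability theorem. It follows that, for every $n$, the error in Frankl's bound is within constant factors of the number of $\ell$-sets left uncovered by an optimal packing of $(2k-\ell-1)$-sets. In particular the error is $\Theta(n^{\ell-1})$ whenever $2(k-\ell)$ does not divide $n-\ell+1$.
\end{abstract}

\section{Introduction}

The forbidden intersection problem of Erd\H os and S\'os \cite{Erdos} asks for the largest size $m(n,k,\ell)$ of a family of $k$-subsets of an $n$-set in which no two members have exactly $\ell$ common points. For fixed $k$ and large $n$ the answer depends on how $\ell$ compares with $k/2$. When $\ell$ is small the best families are stars. When $\ell$ is large the best known families come from designs, and that range is our subject.

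\subsection{One forbidden intersection for sets}

The following two theorems describe the two ranges.

\begin{thm}[Frankl and F\"uredi \cite{FF}]\label{thm:FF}
If $k\ge 2\ell+2$ and $n$ is sufficiently large, then $m(n,k,\ell)=\binom{n-\ell-1}{k-\ell-1}$.
\end{thm}

\begin{thm}[Frankl \cite{Frankl}]\label{thm:frankl}
If $k\le 2\ell+1$ and $k-\ell$ is prime, then
\[
 m(n,k,\ell)\le \binom n\ell\binom{2k-\ell-1}{k}\Big/\binom{2k-\ell-1}{\ell},
\]
with equality if and only if a Steiner system $S(\ell,2k-\ell-1,n)$ exists.
\end{thm}

The extremal family in Theorem \ref{thm:frankl} consists of all $k$-subsets of the blocks of the Steiner system. The inequality extends to prime powers by the Frankl--Wilson theorem \cite{FW}, and R\"odl's theorem \cite{Rodl} shows that it is asymptotically sharp. Frankl and F\"uredi \cite{FF} obtained a similar asymptotic result when an interval of intersection sizes is forbidden, again under an arithmetic hypothesis. The hypothesis is conjectured to be unnecessary, but in general the leading constant is still unknown; see \cite{AKKR} for a recent account.

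Section \ref{sec:tools} collects some facts about Gaussian coefficients and inclusion matrices, and Section \ref{sec:bound} proves the upper bound. We describe the extremal families in Section \ref{sec:extremal} and the nearly extremal families in Section \ref{sec:stability}. Section \ref{sec:open} lists the cases that we have not settled.

\subsection{Definitions and questions}

We treat sets and subspaces together.

\begin{defn}
Let $q$ be $1$ or a prime power. If $q=1$, then $V$ is an $n$-set, a \emph{flat} is a subset of $V$, $\dim X=|X|$, and $X+Y=X\cup Y$. In this case a set is its own basis and its own span. If $q>1$, then $V=\mathbb F_q^n$ and a \emph{flat} is a subspace. A \emph{$j$-flat} is a flat of dimension $j$. We put $[j]=1+q+\dots+q^{j-1}$. From now on $\binom aj$ denotes the Gaussian coefficient with base $q$, which is the number of $j$-flats in an $a$-flat.
\end{defn}

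The flats containing a given flat $U$ are identified with the flats of $V/U$, where $V/U$ means $V\setminus U$ if $q=1$. Throughout, $n\ge k>\ell\ge1$ and
\[
 d=k-\ell\ge2,\qquad b=k+d-1,\qquad
 \rho=\binom{2d-1}{d}\Big/\binom kd=\binom bk\Big/\binom b\ell .
\]
(The case $d=1$ is the ordinary packing problem.)

\begin{defn}
A family $\F$ of $k$-flats is \emph{$\ell$-avoiding} if no two members meet in dimension $\ell$. We write $m_q(n,k,\ell)$ for the largest size of such a family. The \emph{shadow} $\partial\F$ is the set of $\ell$-flats contained in members of $\F$. The \emph{degree} $\deg T$ of a flat $T$ is the number of members containing it.
\end{defn}

\begin{defn}
A \emph{packing} of $r$-flats is a collection of $r$-flats in which each $\ell$-flat is covered at most once. It is a \emph{Steiner system} $S_q(\ell,r,n)$ if each $\ell$-flat is covered exactly once. A \emph{packing shadow} is the family of all $k$-flats contained in the members of a packing of $b$-flats. It is a \emph{Steiner shadow} if the packing is a Steiner system.
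\end{defn}

Theorem \ref{thm:frankl} leaves the following questions.

\begin{qu}\label{q:q}
What is $m_q(n,k,\ell)$ when $q>1$ and $k\le2\ell+1$? Does the conjectured bound hold for subspaces whatever the value of $d$?
\end{qu}

\begin{qu}\label{q:eq}
Which families attain the bound?
\end{qu}

\begin{qu}\label{q:stab}
What do nearly extremal families of sets look like? How far is $m_1(n,k,\ell)$ from the bound when no Steiner system exists?
\end{qu}

Our first main result answers Question \ref{q:q} asymptotically, and exactly for infinitely many $n$. It also answers Question \ref{q:eq} for subspaces, and for sets when $d$ is a prime power.

\begin{thm}\label{thm:main1}
Let $k\le2\ell+1$, and suppose that $q>1$ or that $d$ is a prime power. Then every $\ell$-avoiding family $\F$ satisfies $|\F|\le\rho|\partial\F|$, with equality if and only if $\F$ is a packing shadow. Consequently
\[
 (1-o(1))\rho\binom n\ell\le m_q(n,k,\ell)\le\rho\binom n\ell,
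\]
where $o(1)$ refers to $n\to\infty$. The upper bound is attained exactly by the Steiner shadows, and these exist for infinitely many $n$.
\end{thm}

The inequality and the asymptotic formula extend to forbidden intervals (Theorem \ref{thm:bound} and Corollary \ref{cor:interval}). Our second main result concerns Question \ref{q:stab}. For $q=1$, let $\Lambda(n)$ be the least number of $\ell$-sets left uncovered by a packing of $b$-sets.

\begin{thm}\label{thm:main2}
Let $q=1$, let $d$ be a prime power, and let $k<2\ell$. There is an $\eps=\eps(k,\ell)>0$ such that the following hold for all $n$.
\begin{enumerate}[a)]
\item Every $\ell$-avoiding family $\F$ can be made into a packing shadow by deleting at most $(\rho|\partial\F|-|\F|)/\eps$ members.
\item We have $\eps\rho\Lambda(n)\le\rho\binom n\ell-m_1(n,k,\ell)\le\rho\Lambda(n)$.
\end{enumerate}
In particular, $m_1(n,k,\ell)=\rho\binom n\ell-\Theta(n^{\ell-1})$ for $n\not\equiv\ell-1\pmod{2d}$.
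\end{thm}

We do not resolve the conjecture for sets when $d$ is not a prime power.

\subsection{Related results}

In the range of Theorem \ref{thm:FF} the problem has been solved for much larger $k$ by Ellis, Keller and Lifshitz \cite{EKL} and by Kupavskii and Zakharov \cite{KZ}. There the extremal families are $(\ell+1)$-intersecting. For $(\ell+1)$-intersecting families of sets, the inequality $|\F|\le\rho|\partial\F|$ is a case of Katona's shadow theorem \cite{Katona}.

Frankl and Graham \cite{FG} carried the modular method of \cite{FW} over to subspaces, using primitive prime divisors. Our inequality for subspaces is a short combination of their idea with Frankl's averaging over links \cite{Frankl}. Most of the work in this paper lies in the structural statements. The equality case rests on the uniqueness of expansions in terms of the shadow, a principle that Zhao and Ge \cite{ZG} recently used for families of bounded VC-dimension. The names ``packing shadow'' and ``Steiner shadow'' are from Kirsch and Radcliffe \cite{KR}, as is the method of matching up adjacent links in Lemma \ref{lem:block}.

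\section{Gaussian Coefficients and Inclusion Matrices}\label{sec:tools}

\subsection{A prime for each difference}

We write $v_p$ for the $p$-adic valuation. Congruences modulo $p$ between rational numbers refer to the ring of fractions with denominator prime to $p$.

\begin{defn}
A prime $p$ is \emph{good} if $v_p([d])>v_p([j])$ for all $1\le j<d$.
\end{defn}

A good prime divides $[d]$, so it does not divide $q$.

\begin{lem}\label{lem:prime}
If $q>1$ or $d$ is a prime power, then a good prime exists.
\end{lem}

\begin{proof}
If $q=1$, take the prime dividing $d$. If $d=2$, take any prime dividing $q+1$. If $(q,d)=(2,6)$, then $[1],\dots,[6]$ are $1,3,7,15,31,63$, and $p=3$ is good. In all other cases Zsigmondy's theorem \cite{Zsig} provides a prime that divides $q^d-1$ and no $q^j-1$ with $1\le j<d$. Such a prime divides $[d]$ and none of $[1],\dots,[d-1]$.
\end{proof}

For the rest of the paper we assume that $q>1$ or $d$ is a prime power, and we fix a good prime $p$.

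\begin{lem}\label{lem:cong}
Let $0\le c<d$. Modulo $p$ we have $\binom tc\equiv0$ for $d\le t<d+c$, and $\binom{d+c}c\not\equiv0$. Moreover $\binom{2d-1}{d-1}\equiv1$.
\end{lem}

\begin{proof}
For $c=d-1$ all three claims follow from
\[
 [t-d+1]\binom t{d-1}=[d]\binom td
 \qquad\text{and}\qquad
 \binom{2d-1}{d-1}=\prod_{i=1}^{d-1}\Bigl(1+q^i\frac{[d]}{[i]}\Bigr).
\]
To pass from $c$ to $c-1$, apply $q^{t+1-c}\binom t{c-1}=\binom{t+1}c-\binom tc$ for $d\le t\le d+c-1$.
\end{proof}

\subsection{Two linear algebra lemmas}

It is classical that the inclusion matrix between the two middle levels of a $(2d-1)$-flat is invertible. We need the signs of the entries of its inverse. Define rational numbers $c_0,\dots,c_{d-1}$ by
\begin{equation}\label{eq:c}
 [d]\,c_{d-1}=1,\qquad [d-j]\,c_j+\bigl([d]-[d-j]\bigr)c_{j-1}=0\quad(1\le j\le d-1).
\end{equation}
They are nonzero and alternate in sign. We write $\one(\cdot)$ for the indicator of a statement.

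\begin{lem}\label{lem:inverse}
Let $S\of G$ be flats of dimensions $d$ and $2d-1$. Let $T\of G$ have dimension $t\ne d-1$. Then, summing over the $(d-1)$-flats $L\of T$,
\[
 \sum_{L\of T}c_{\dim(L\cap S)}=
 \begin{cases}1/[t-d+1]&\text{if }S\of T,\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
For $t<d-1$ the sum is empty. Suppose that $t=d$. If $T=S$ the sum is $[d]c_{d-1}=1$. Otherwise $j=\dim(T\cap S)$ lies between $1$ and $d-1$. Exactly $[d-j]$ of the $[d]$ flats $L$ contain $T\cap S$, and the others meet $S$ in dimension $j-1$. Hence the sum is $0$ by \eqref{eq:c}. For $t>d$, add up these identities over the $d$-flats of $T$. Each $L$ is counted $[t-d+1]$ times.
\end{proof}

\begin{lem}\label{lem:support}
Suppose that some vectors, each having at most $t$ nonzero coordinates, lie in a space of dimension $r$. Then the union of their supports has size at most $rt$.
\end{lem}

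\begin{proof}
A maximal independent subcollection has the same union of supports.
\end{proof}

\section{The Shadow Bound}\label{sec:bound}

We prove the upper bound for an arbitrary forbidden interval. The case of one forbidden dimension is $c=d-1$.

\begin{thm}\label{thm:bound}
Let $0\le c<d$ and $c\le\ell$. If no two members of a family $\F$ of $k$-flats meet in a dimension between $\ell$ and $k-c-1$ inclusive, then
\[
 \binom kd|\F|\le\binom{d+c}d|\partial\F|.
\]
\end{thm}

\begin{proof}
Fix an $(\ell-c)$-flat $U$. Let $W_U$ be the inclusion matrix whose rows are the members of $\partial\F$ containing $U$ and whose columns are the members of $\F$ containing $U$. The $(F,G)$ entry of $W_U^{\mathsf T}W_U$ is $\binom tc$, where $t=\dim(F\cap G)-\dim U$. On the diagonal $t=d+c$. Off the diagonal either $t<c$ or $d\le t<d+c$. By Lemma \ref{lem:cong} the matrix $W_U^{\mathsf T}W_U$ is diagonal and invertible modulo $p$. Thus the columns of $W_U$ are independent, over $\mathbb F_p$ and over $\mathbb Q$, and there are at least as many rows as columns. Summing over $U$ gives
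\[
 \binom k{\ell-c}|\F|\le\binom\ell c|\partial\F|.
\]
This is the required inequality, because $\binom kd\binom\ell c=\binom k{\ell-c}\binom{d+c}d$.
\end{proof}

Except in Corollary \ref{cor:interval}, we now take $c=d-1$, so that $k\le2\ell+1$ and $\F$ is $\ell$-avoiding. The bound reads $|\F|\le\rho|\partial\F|$. We record what is lost in its proof.

\begin{defn}
A \emph{base} is a flat of dimension $\ell-d+1$. For a base $U$, let $Z_U$ be the space of rational vectors $y$ with $W_U^{\mathsf T}y=0$, and let $\delta_U=\dim Z_U$. The \emph{deficiency} of $\F$ is $\delta=\sum_U\delta_U$.
\end{defn}

Since $\delta_U$ is the number of rows of $W_U$ minus the number of columns, we have
\begin{equation}\label{eq:def}
 \delta=\binom\ell{d-1}|\partial\F|-\binom k{2d-1}|\F|=\binom k{2d-1}\bigl(\rho|\partial\F|-|\F|\bigr).
\end{equation}
By the last assertion of Lemma \ref{lem:cong}, we also have
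\begin{equation}\label{eq:gram}
 W_U^{\mathsf T}W_U\equiv I\pmod p.
\end{equation}

\section{Extremal Families and Asymptotic Tightness}\label{sec:extremal}

We first check that packings make the bound tight. We then show that every departure from this construction is witnessed by a nonzero vector, supported nearby, in one of the spaces $Z_U$.

\subsection{Packings and blocks}

We use the following existence results. Part a) is due to R\"odl \cite{Rodl} for $q=1$ and to Blackburn and Etzion \cite{BE} for $q>1$. Part b) is due to Keevash \cite{Keevash} for $q=1$ and to Keevash, Sah and Sawhney \cite{KSS} for $q>1$.

\begin{thm}\label{thm:designs}
Fix $q$ and $r>\ell$.
\begin{enumerate}[a)]
\item As $n\to\infty$ there are packings of $r$-flats that cover $(1-o(1))\binom n\ell$ of the $\ell$-flats.
\item For large $n$, an $S_q(\ell,r,n)$ exists if and only if $\binom{r-i}{\ell-i}$ divides $\binom{n-i}{\ell-i}$ for all $0\le i<\ell$.
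\end{enumerate}
\end{thm}

The divisibility conditions hold when $n\equiv r\pmod{r!}$, since then $r-j$ divides $n-j$, and so $[r-j]$ divides $[n-j]$, for all $0\le j<\ell$.

\begin{cor}\label{cor:interval}
For fixed $q,k,\ell,c$, the largest family satisfying the hypothesis of Theorem \ref{thm:bound} has size $(1-o(1))\binom n\ell\binom{d+c}d/\binom kd$.
\end{cor}

\begin{proof}
Take all $k$-flats inside the members of a packing of $(k+c)$-flats. Two of them meet in dimension at least $k-c$ if they lie in the same member, and in dimension less than $\ell$ otherwise. Each covered $\ell$-flat has degree $\binom{d+c}d$, so equality holds in Theorem \ref{thm:bound}. Now apply Theorem \ref{thm:designs} a).
\end{proof}

In particular, packing shadows are $\ell$-avoiding and satisfy $|\F|=\rho|\partial\F|$.

\begin{defn}
A \emph{block} of $\F$ is a $b$-flat all of whose $k$-flats belong to $\F$.
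\end{defn}

\begin{lem}\label{lem:isolated}
If a member of $\F$ shares an $\ell$-flat with a block, then it lies in that block. The blocks of $\F$ form a packing.
\end{lem}

\begin{proof}
Let $R$ be a block. Suppose that $G\in\F$ is not contained in $R$ and that $G\cap R$ contains an $\ell$-flat $L$. A complement of $G\cap R$ in $R$ has dimension at least $b-(k-1)=d$, so it contains a $d$-flat $C$. Then $L+C$ is a member of $\F$ meeting $G$ exactly in $L$, a contradiction. If another block $R'$ shared an $\ell$-flat with $R$, then we could choose such a $G$ inside $R'$.
\end{proof}

\subsection{Rigid members}

\begin{defn}
Two members of $\F$ are \emph{neighbors} if they contain a common $\ell$-flat. Each member is its own neighbor. A member $F$ is \emph{rigid} if there is no base $U\of F$ for which $Z_U$ has a nonzero vector supported on the $\ell$-flats of the neighbors of $F$.
\end{defn}

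\begin{lem}\label{lem:rigid}
Let $F$ be rigid and let $U\of F$ be a base. There is a $b$-flat $R=R(F,U)$ containing $F$ such that
\begin{enumerate}[a)]
\item every $k$-flat $X\supseteq U$ with $F+X=R$ belongs to $\F$, and
\item every neighbor of $F$ that contains $U$ lies in $R$.
\end{enumerate}
\end{lem}

\begin{proof}
We keep only the members containing $U$ and work in $V/U$. Thus members have dimension $2d-1$, and no two meet in dimension $d-1$. The letter $L$ denotes a $(d-1)$-flat.

\emph{Step 1: isolating $F$.} Fix a $d$-flat $S\of F$. Let $K_S$ be the matrix, indexed by the members containing $S$, with entries
\[
 K_S(G,X)=1/[\dim(G\cap X)-d+1].
\]
Since $p$ is good, $[d]K_S\equiv I\pmod p$, so $K_S$ is invertible over $\mathbb Q$. Let $(\alpha^S_G)_G$ be the row of $K_S^{-1}$ indexed by $F$. Set $\alpha_G^S=0$ when $G\supseteq S$ is a $(2d-1)$-flat that is not a member. Define
\begin{equation}\label{eq:z}
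 z^S(L)=c_{\dim(L\cap S)}\sum_{G\supseteq S+L}\alpha^S_G .
\end{equation}
For a member $X$, Lemma \ref{lem:inverse} with $T=G\cap X$ shows that $\sum_{L\of X}z^S(L)$ is $\sum_G\alpha_G^SK_S(G,X)$ if $S\of X$, and is $0$ otherwise. In both cases
\[
 \sum_{L\of X}z^S(L)=\one(X=F).
\]
The vector $z^S$ is supported on flats of members containing $S$, and these members are neighbors of $F$. For any two choices $S,S'$ the difference $z^S-z^{S'}$ lies in $Z_U$, so by rigidity it vanishes. Hence all the $z^S$ equal one nonzero vector $z$.

\emph{Step 2: $z(L)$ depends only on $F+L$.} By \eqref{eq:z}, we have $z(L)=z(L')$ whenever $S+L=S+L'$ for some $d$-flat $S\of F$. Suppose that $F+L=F+L'$. If $q=1$, we can pass from $L$ to $L'$ by exchanging elements of $F$ one pair at a time, and at each step we take $S$ to contain the exchanged pair. If $q>1$, then $L$ and $L'$ have the same image modulo $F$, so they have bases $(v_i)$ and $(v_i')$ with $v_i-v_i'\in F$. We take $S$ to contain these $d-1$ differences.

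We may therefore write $z(L)=\gamma(F+L)$. Given a $d$-flat $S\of F$ and a $(2d-1)$-flat $X\supseteq S$, apply \eqref{eq:z} to a complement $L$ of $S$ in $X$. This gives
\begin{equation}\label{eq:alpha}
 \gamma(F+X)=c_0\,\alpha_X^S.
\end{equation}

\emph{Step 3: finding $R$.} Let $R$ be maximal under inclusion subject to $\gamma(R)\ne0$. Write $\dim R=2d-1+j$, where $0\le j\le d-1$. Suppose that $j\le d-2$, and fix a $d$-flat $S\of F$. Let $L$ be the sum of a complement of $F$ in $R$, a $1$-flat of $S$, and a $(d-2-j)$-flat in a complement of $S$ in $F$. Then $F+L=R$ and $\dim(L\cap S)=1$. By \eqref{eq:z}, \eqref{eq:alpha} and the maximality of $R$,
\[
 \gamma(R)=\frac{c_1}{c_0}\sum_{X\supseteq S+L}\gamma(F+X)=\frac{c_1}{c_0}\,N\,\gamma(R),
\]
where $N$ is the number of $(2d-1)$-flats between $S+L$ and $R$. This is impossible, since $c_1/c_0<0$. Hence $\dim R=3d-2$, and $R$ corresponds to a $b$-flat of $V$.

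If $X$ is a $(2d-1)$-flat with $F+X=R$, then $S=F\cap X$ has dimension $d$, and $\alpha^S_X\ne0$ by \eqref{eq:alpha}. So $X$ is a member, which proves a).

\emph{Step 4: the neighbors of $F$.} Suppose that a neighbor $G$ of $F$ is not contained in $R$. Put $T=G\cap R$, $t=\dim T$ and $a=\dim(G\cap F)$. Then $d\le a\le t\le2d-2$. Choose a basis of $R$ that contains bases of both $F$ and $T$. Of its $d-1$ elements outside $F$, exactly $t-a$ lie in $T$. Let $X$ be spanned by these $d-1$ elements, together with $d-1-(t-a)$ basis elements of $F\cap T$ and $t-a+1$ basis elements that are in $F$ but not in $T$. Enough elements are available, because $0\le d-1-(t-a)\le a$ and $t-a+1\le2d-1-a$. Now $\dim X=2d-1$ and $F+X=R$, so $X$ is a member by a). But $X\cap G=X\cap T$ has dimension $d-1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:block}
If every neighbor of $F$ is rigid, then $F$ lies in a block.
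\end{lem}

\begin{proof}
First we show that $R(F,U)$ does not depend on $U$. Any two bases in $F$ are joined by a sequence of bases in $F$ in which consecutive terms $U,U'$ satisfy $\dim(U+U')=\dim U+1$. For such a pair, choose an $(\ell+1)$-flat of $F$ containing $U+U'$, and add to it a complement of $F$ in $R(F,U)$. By Lemma \ref{lem:rigid} a) the result $X$ is a member, and it is a neighbor of $F$ containing $U'$. By part b), $R(F,U)=F+X\of R(F,U')$, so the two flats are equal. Call the common value $R$.

Every $k$-flat in $R$ meets $F$ in dimension at least $2k-b=\ell+1$. It therefore contains a base $U\of F$, and it is rigid if it is a member. So it suffices to fix $U$ and show that all $k$-flats between $U$ and $R$ are members.

Join two of these flats when their sum is $R$. The resulting graph is connected. Indeed, if $\dim(X\cap X')=k-1$, then a complement of $X\cap X'$ in $R$, added to an $\ell$-flat between $U$ and $X\cap X'$, gives a flat joined to both $X$ and $X'$. Any two vertices are linked by a sequence of such pairs.

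Suppose that a vertex $X$ is a member with $R(X,U)=R$, and that $X'$ is joined to $X$. Then $X'$ is a member by part a). Moreover $R=X+X'\of R(X',U)$ by part b), so $R(X',U)=R$. Starting from $X=F$ we reach every vertex.
\end{proof}

\subsection{The equality cases}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
The inequality is Theorem \ref{thm:bound} with $c=d-1$, and we have seen that packing shadows attain it. Conversely, if $|\F|=\rho|\partial\F|$, then every $Z_U$ is zero by \eqref{eq:def}, so every member is rigid. By Lemma \ref{lem:block} every member lies in a block, and by Lemma \ref{lem:isolated} the blocks form a packing. Thus $\F$ is a packing shadow. It has size $\rho\binom n\ell$ exactly when the packing covers every $\ell$-flat. The remaining assertions follow from Theorem \ref{thm:designs}.
\end{proof}

\section{Nearly Extremal Families of Sets}\label{sec:stability}

In this section $q=1$ and $k<2\ell$, that is, $k\ge2d+1$. We put $B=\binom k\ell$. Constants may depend on $k$ and $\ell$, but never on $n$ or $\F$.

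If $\F$ has no blocks, Lemma \ref{lem:block} supplies a nonzero vector of some $Z_U$ close to every member. To deduce that $\delta$ is large we need these vectors to have bounded supports, whereas degrees in an $\ell$-avoiding family can be arbitrarily large. So we first show that small deficiency forces most degrees to be bounded.

\subsection{Bounding the degrees}

\begin{defn}
A set $L\in\partial\F$ with $\deg L\le T$ is \emph{$T$-irregular} if there is an $L'\in\partial\F$ with $\deg L'\le T$ and $|L\cap L'|>\ell-d$ such that
\[
 \deg(L\cup L')\not\equiv\one(L=L')\pmod p.
\]
\end{defn}

\begin{lem}\label{lem:irregular}
At most $BT^2\delta$ members contain a $T$-irregular set.
\end{lem}

\begin{proof}
Fix a base $U$ and work over $\mathbb F_p$. By \eqref{eq:gram} the matrix $P=W_UW_U^{\mathsf T}$ is idempotent, and its rank is the number of columns of $W_U$. Hence $I-P$ has rank $\delta_U$. Its $(L,L')$ entry is $\one(L=L')-\deg(L\cup L')$. Consider its principal submatrix on the sets of degree at most $T$. A nonzero entry requires $L$ and $L'$ to lie in a common member, so each column has at most $BT$ nonzero entries. By Lemma \ref{lem:support} there are at most $BT\delta_U$ nonzero rows.

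Every $T$-irregular set gives a nonzero row for some $U$. So there are at most $BT\delta$ such sets, and each lies in at most $T$ members.
\end{proof}

Call two $\ell$-subsets of a member $F$ \emph{opposite} if their union is $F$. The next lemma transfers a degree bound from a set to the sets opposite it.

\begin{lem}\label{lem:opposite}
For all $\Delta\ge1$ and $0<\eta\le1$ there are $\Delta^*\ge\Delta$ and $\eps>0$ with the following property. If $\delta\le\eps|\F|$, then at most $\eta|\F|$ members have opposite subsets $L,M$ with $\deg L\le\Delta$ and $\deg M>\Delta^*$.
\end{lem}

\begin{proof}
Set
\[
 h=\Bigl\lceil\frac{3B^2\Delta}{\eta}\Bigr\rceil,\qquad
 C=\frac{6B\Delta}{\eta}\binom\ell{d-1},\qquad
 \Delta^*=\Delta C^h,\qquad
 \eps=\frac{\eta}{3B^2\Delta(\Delta^*)^2}.
\]
There are $B|\F|$ pairs consisting of a member and one of its $\ell$-subsets. So for some $t=\Delta C^i$ with $0\le i<h$, at most $B|\F|/h$ members contain an $\ell$-set whose degree lies in $(t,T]$, where $T=Ct\le\Delta^*$. Call a set in $\partial\F$ \emph{low}, \emph{medium} or \emph{high} according as its degree is at most $t$, in $(t,T]$, or greater than $T$. Call a member \emph{spoiled} if it contains a medium set or a $T$-irregular set. By Lemma \ref{lem:irregular} at most $(B/h+BT^2\eps)|\F|$ members are spoiled.

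For each member $F$ that we have to count, fix a pair $L,M$ as in the statement. The number of $F$ for which $L$ lies in a spoiled member is at most
\[
 B\Delta\,(B/h+BT^2\eps)|\F|\le\tfrac23\eta|\F|.
\]

Let $F$ be one of the others. We have $|L\cap M|=\ell-d$. Pick $u\in M\setminus L$, and let $U$ be the base $(L\cap M)\cup\{u\}$. For each member $G\supseteq L\cup\{u\}$ put
\[
 M_G=(L\cap M)\cup(G\setminus L).
\]
These are distinct $\ell$-sets containing $U$, and $M_F=M$ is high. No such $G$ is spoiled, so neither $L$ nor any $M_G$ is medium or $T$-irregular. Define a vector $w_F$ over $\mathbb F_p$, indexed by the members $X\supseteq U$, by
\[
 w_F(X)=\one(L\of X)-\sum_{G:\ M_G\text{ low}}\one(M_G\of X).
\]
It has at most $\Delta+\Delta t\le2\Delta t$ nonzero coordinates. Also $w_F(F)=1$, because $M_G\of F$ forces $G=F$, and $M_F$ is not low.

We claim that $W_Uw_F$ is supported on high sets. Let $M'\in\partial\F$ contain $U$ and have degree at most $T$. Then
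\[
 (W_Uw_F)(M')=\deg(M'\cup L)-\sum_{G:\ M_G\text{ low}}\deg(M'\cup M_G).
\]
Since $U\of M'\cap M_G$, the sum is congruent to $1$ if $M'$ is one of the low sets $M_G$, and to $0$ otherwise. For the first term there are two cases.
\begin{itemize}
\item Suppose that $M'\cap L\ne L\cap M$. Then $|M'\cap L|>\ell-d$, and $M'\ne L$ because $u\in M'$. So the first term is congruent to $0$. Also $M'$ is not one of the sets $M_G$.
\item Suppose that $M'\cap L=L\cap M$. Then $M'\cup L$ is a $k$-set. The first term is $1$ if $M'=M_G$ for some member $G$, and is $0$ otherwise. In the former case $M_G$ is neither high nor medium, so it is low.
\end{itemize}
In both cases the two contributions cancel, proving the claim.

As $W_U$ is injective over $\mathbb F_p$, the vectors $w_F$ associated with a given base $U$ lie in a space whose dimension is at most the number of high sets containing $U$. There are at most $B|\F|/T$ high sets, and each contains $\binom\ell{d-1}$ bases. Since $F$ is in the support of $w_F$, Lemma \ref{lem:support} bounds the number of these members $F$ by
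\[
 2\Delta t\binom\ell{d-1}\frac{B|\F|}{T}=\tfrac13\eta|\F|. \qedhere
\]
\end{proof}

Call a member \emph{$\Delta$-light} if all its $\ell$-subsets have degree at most $\Delta$.

\begin{cor}\label{cor:light}
For every $0<\eta\le1$ there are $\Delta\ge1$ and $\eps>0$ such that, if $\delta\le\eps|\F|$, then all but at most $\eta|\F|$ members are $\Delta$-light.
\end{cor}

\begin{proof}
Let $\Delta_0=B^2/\eta$, and let $\G$ consist of the members all of whose $\ell$-subsets have degree greater than $\Delta_0$ in $\F$. Theorem \ref{thm:bound} applies to $\G$, and $\rho\le1$, so
\[
 |\G|\le|\partial\G|\le B|\F|/\Delta_0=\eta|\F|/B.
\]
For $1\le j\le B-1$ let $\Delta_j$ be the value of $\Delta^*$ that Lemma \ref{lem:opposite} gives for $\Delta_{j-1}$ and $\eta/B$. Let $\eps$ be the least of the corresponding constants. Discard $\G$ and the exceptional members from these $B-1$ applications, at most $\eta|\F|$ members in all.

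Let $F$ be a remaining member. On taking complements in $F$, the graph of opposite pairs in $F$ becomes the disjointness graph on the $d$-subsets of a $k$-set. It has $B$ vertices, and it is connected because $k\ge2d+1$. Some $\ell$-subset of $F$ lies in at most $\Delta_0$ members, and by induction each $\ell$-subset at distance $j$ from it lies in at most $\Delta_j$ members. Hence $F$ is $\Delta_{B-1}$-light.
\end{proof}

\subsection{Families without blocks}

\begin{thm}\label{thm:gap}
There is an $\eps=\eps(k,\ell)>0$ such that every $\ell$-avoiding family $\F$ with no block satisfies $|\F|\le(1-\eps)\rho|\partial\F|$.
\end{thm}

\begin{proof}
By \eqref{eq:def} it is enough to bound $\delta/|\F|$ below by a positive constant. Apply Corollary \ref{cor:light} three times in succession, obtaining pairs $(\Delta_i,\eps_i)$ for
\[
 \eta_1=\frac14,\qquad\eta_2=\frac1{4B\Delta_1},\qquad\eta_3=\frac1{4B^2\Delta_1\Delta_2}.
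\]
We may assume that $\delta\le\eps_i|\F|$ for $i=1,2,3$, since otherwise we are done.

A $\Delta$-light member has at most $B\Delta$ neighbors. Likewise an arbitrary member has at most $B\Delta$ neighbors that are $\Delta$-light, because it shares with each of them an $\ell$-set of degree at most $\Delta$. Call $F$ \emph{typical} if it is $\Delta_1$-light, its neighbors are $\Delta_2$-light, and their neighbors are $\Delta_3$-light. The number of members that are not typical is at most
\[
 (\eta_1+B\Delta_1\eta_2+B^2\Delta_1\Delta_2\eta_3)|\F|=\tfrac34|\F|.
\]

Let $F$ be typical. By Lemma \ref{lem:block} it has a neighbor $G$ that is not rigid. So some space $Z_U$ has a nonzero vector $y_F$ supported on the $\ell$-subsets of the neighbors of $G$. Its support has size at most $B^2\Delta_2$. Applying Lemma \ref{lem:support} to each $Z_U$, we see that the supports of all the vectors $y_F$ together contain at most $B^2\Delta_2\delta$ sets.

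If $L$ lies in the support of $y_F$, then $L$ is contained in a neighbor $H$ of $G$, and $\deg L\le\Delta_3$. Given $L$, there are at most $\Delta_3$ choices for $H$, then at most $B\Delta_2$ for $G$, and then at most $B\Delta_1$ for $F$. Therefore
\[
 \tfrac14|\F|\le B^4\Delta_1\Delta_2^2\Delta_3\,\delta. \qedhere
\]
\end{proof}

\subsection{Stability and the error term}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Take $\eps$ from Theorem \ref{thm:gap}. Write $\F=\B\cup\G$, where $\B$ consists of the members that lie in blocks and $\G$ consists of the rest. By Lemma \ref{lem:isolated}, $\B$ is a packing shadow and $\partial\B\cap\partial\G=\emptyset$. Thus $|\B|=\rho|\partial\B|$, while $\G$ has no block. Hence
\[
 \rho|\partial\F|-|\F|=\rho|\partial\G|-|\G|\ge\eps\rho|\partial\G|\ge\eps|\G|,
\]
which proves a).

Let $x=\binom n\ell-|\partial\B|$. Then $x\ge\Lambda(n)$ and $|\partial\G|\le x$, so
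\[
 \rho\binom n\ell-|\F|=\rho x-|\G|\ge\eps\rho x\ge\eps\rho\Lambda(n).
\]
The shadow of an optimal packing has size $\rho\binom n\ell-\rho\Lambda(n)$. This proves b).

It remains to estimate $\Lambda(n)$. For large $n$, Theorem \ref{thm:designs} b) gives a Steiner system on all but at most $b!$ of the points, so $\Lambda(n)=O(n^{\ell-1})$. On the other hand, each $(\ell-1)$-set lies in $n-\ell+1$ sets of size $\ell$, and each $b$-set through it covers exactly $b-\ell+1=2d$ of them. If $2d$ does not divide $n-\ell+1$, then any packing leaves at least one of them uncovered. In that case $\Lambda(n)\ge\binom n{\ell-1}/\ell$.
\end{proof}

\begin{rem}\label{rem:star}
Theorem \ref{thm:gap} and part a) of Theorem \ref{thm:main2} are false for $k=2\ell+1$. The family of all $k$-sets containing a fixed $(\ell+1)$-set is $\ell$-avoiding and has no block. Its size is $(1-o(1))\binom n\ell$, and here $\rho=1$.
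\end{rem}

\section{Open Problems}\label{sec:open}

\begin{problem}
Does Theorem \ref{thm:main2} hold for $k=2\ell$? By Remark \ref{rem:star} this is the only undecided case of part a) when $d$ is a prime power. Our proof fails only in Corollary \ref{cor:light}, where the graph of opposite pairs becomes a matching.
\end{problem}

\begin{problem}
Is there an analogue of Theorem \ref{thm:main2} for subspaces? Lemma \ref{lem:block} is available, but the proof of Lemma \ref{lem:opposite} uses the uniqueness of complements of sets.
\end{problem}

\begin{problem}
Let $n$ grow within a residue class other than $\ell-1$ modulo $2d$. Does the error $\rho\binom n\ell-m_1(n,k,\ell)$, divided by $n^{\ell-1}$, tend to a limit, and if so what is it?
\end{problem}

\begin{problem}
Does Theorem \ref{thm:main1} hold for sets when $d$ is not a prime power? The first case is $d=6$.
\end{problem}

\begin{thebibliography}{99}

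\bibitem{AKKR} A. Akhiiarov, M. Koshelev, A. Kupavskii and A. Raigorodskii, \emph{A polynomial method over formal power series}, arXiv:2610.39460.

\bibitem{BE} S. R. Blackburn and T. Etzion, \emph{The asymptotic behavior of Grassmannian codes}, IEEE Trans. Inform. Theory 58 (2012), 6605--6609.

\bibitem{EKL} D. Ellis, N. Keller and N. Lifshitz, \emph{Stability for the complete intersection theorem, and the forbidden intersection problem of Erd\H os and S\'os}, J. Eur. Math. Soc. 26 (2024); arXiv:1604.06135.

\bibitem{Erdos} P. Erd\H os, \emph{Problems and results in graph theory and combinatorial analysis}, Proc. Fifth British Combinatorial Conference (1975), 169--192.

\bibitem{Frankl} P. Frankl, \emph{An extremal set theoretical characterization of some Steiner systems}, Combinatorica 3 (1983), 193--199.

\bibitem{FF} P. Frankl and Z. F\"uredi, \emph{Forbidding just one intersection}, J. Combin. Theory Ser. A 39 (1985), 160--176.

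\bibitem{FG} P. Frankl and R. L. Graham, \emph{Intersection theorems for vector spaces}, European J. Combin. 6 (1985), 183--187.

\bibitem{FW} P. Frankl and R. M. Wilson, \emph{Intersection theorems with geometric consequences}, Combinatorica 1 (1981), 357--368.

\bibitem{Katona} G. Katona, \emph{Intersection theorems for systems of finite sets}, Acta Math. Acad. Sci. Hungar. 15 (1964), 329--337.

\bibitem{Keevash} P. Keevash, \emph{The existence of designs}, arXiv:1401.3665.

\bibitem{KSS} P. Keevash, A. Sah and M. Sawhney, \emph{The existence of subspace designs}, arXiv:2212.00870.

\bibitem{KR} R. Kirsch and J. Radcliffe, \emph{Many cliques in bounded-degree hypergraphs}, arXiv preprint, 2022.

\bibitem{KZ} A. Kupavskii and D. Zakharov, \emph{Spread approximations for forbidden intersections problems}, Adv. Math. 445 (2024).

\bibitem{Rodl} V. R\"odl, \emph{On a packing and covering problem}, European J. Combin. 6 (1985), 69--78.

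\bibitem{ZG} X. Zhao and G. Ge, \emph{Katona's shadow equality persists under bounded VC-dimension}, arXiv:2611.24505.

\bibitem{Zsig} K. Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. 3 (1892), 265--284.

\end{thebibliography}
\end{document}
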